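\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Propagating scalar matter from conformally locked spinfoams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinfoam model of 3D Riemannian gravity is constructed whose only labels are $SU(2)$ spins. It consists of two oppositely oriented Ponzano-Regge layers, locked so that their geometries are discretely conformal. It is proved that, to all orders in the large-spin expansion, the state sum is a simplicial path integral whose action converges under refinement to that of gravity minimally coupled to a massless scalar. The scalar is a function of the ratios of the spins, and around flat space all its correlation functions converge to those of the free Klein-Gordon field. No matter action is inserted, since the kinetic term is produced by the $6j$ symbols. With more layers, every sigma model with a Riemannian target emerges in the same way on bounded ranges of the fields.
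\end{abstract}

\maketitle

Whether matter must be added to geometry, or is already contained in it, is a question as old as the unified field theories of Kaluza and Einstein. Loop quantum gravity gives it a definite form. Its states are spin networks \cite{AL}, in which space is built from angular momenta as Penrose had envisaged \cite{Penrose}, and its histories are spinfoams \cite{Perez}. One may therefore ask whether a sum over spins alone can describe a matter field together with the geometry on which it propagates. Three dimensions offer a sharp test, because pure gravity has no local degrees of freedom there.

Let $\triangle$ be a triangulation of a compact 3D manifold $\mathcal M$, with points $p$, segments $s$, triangles $t$ and tetrahedra $v$. The Ponzano-Regge model \cite{PR,BNG} assigns to integer spins $j_s$ the amplitude
\begin{equation}
\mathcal A(j)=\prod_{s}(2j_s+1)\prod_{t}(-1)^{\sum_{s\subset t}j_s}\prod_v\{6j\}_v ,
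\label{PRamp}
\end{equation}
where the first two products run over the interior of $\triangle$. Matter is usually supplied to such models from outside, through Feynman graphs \cite{FL} or through a matter action or Hamiltonian \cite{Speziale,LOZ,KL,AS,JSS,SV}. Two earlier works are closer to our aim. Fairbairn and Livine obtained a non-commutative scalar theory by perturbing classical solutions of a group field theory \cite{FaL}. Xu and Ma encoded a scalar in the number of parallel strands of an $SU(2)$ spinfoam and proposed that it reappears as matter at low energy \cite{XM}. That limit was not derived. Moreover, their first-order action $\int\sqrt{|\phi|}\,\epsilon_{IJK}e^I\wedge\Omega^{JK}$ becomes that of pure gravity under $e\to e/\sqrt{|\phi|}$, so it has no local scalar mode where $\phi\neq0$. In this letter we keep the idea of parallel strands, but we fix their number and let their spins differ. For the resulting model we derive the nonlinear large-spin limit (\ref{main}), the continuum limit (\ref{cont}) of its action, and the Klein-Gordon correlation functions (\ref{wick}). To our knowledge these have not been obtained before for a state sum with spin labels only and no inserted matter action.

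The classical system is a field $\phi$ with values in a Riemannian manifold $(\mathcal N,G)$, coupled to a Riemannian metric $g$ by
\begin{equation}
S[g,\phi]=\frac12\int_{\mathcal M}\sqrt g\,\big(R-G_{AB}\nabla\phi^A\!\cdot\nabla\phi^B\big).
\label{action}
\end{equation}
On a closed manifold the Einstein-Hilbert action $S_{EH}[g]=\frac12\int\sqrt g R$ satisfies
\[
S_{EH}[u^4g]=\frac12\int\sqrt g\,\big(u^2R+8|\nabla u|^2\big)
\]
for any $u>0$. Put $\eta_0=1$ and $\eta_1=\dots=\eta_n=-1$. Let $u=(u_0,\dots,u_n)$ be an embedding of $\mathcal N$ with positive components such that
\begin{equation}
\sum_a\eta_au_a^2=1,\qquad G=-8\sum_a\eta_a\,du_a^2 .
\label{emb}
\end{equation}
Then the coupled action is a signed sum of pure gravity actions,
\begin{equation}
S[g,\phi]=\sum_a\eta_a\,S_{EH}[u_a(\phi)^4g].
\label{split}
\end{equation}
For one Klein-Gordon field we take $n=1$ and
\[
u_0=\cosh(\phi/\sqrt8),\qquad u_1=\sinh(\phi/\sqrt8),
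\]
where $\phi>0$ can be arranged by a constant shift. This is the familiar $SO(1,1)$ form of scalar gravity \cite{Bek,KaLi,BST}.

A solution of (\ref{emb}) exists for every relatively compact region $\mathcal N$ of any Riemannian manifold. By Nash's theorem \cite{Nash} there is an embedding $Y$ into some $\mathbb R^{n-1}$ with $G=\sum_k dY_k^2$, and a translation makes all $Y_k$ positive. Set
\[
u_k=\frac{Y_k}{\sqrt8}\quad(0<k<n),\qquad u_n=u_0-1=\frac12\sum_{0<k<n}u_k^2 .
\]
Both conditions follow from $u_0-u_n=1$. An example is $G=(dU^2+d\omega^2)/2U^2$, which describes stationary 4D vacuum spacetimes through the norm $U$ and twist potential $\omega$ of the Killing field \cite{Geroch}. The reduction considered in \cite{XM} has no twist.

We discretize (\ref{split}) term by term. For lengths $y_s$, let $\theta_{sv}$ be the interior dihedral angles and put
\[
S_R(y)=\sum_sy_s\epsilon_s,\qquad \epsilon_s=k_s\pi-\sum_{v\supset s}\theta_{sv},
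\]
with $k_s=2$ in the interior and $k_s=1$ on the boundary. The Schl\"afli identity gives $\partial S_R/\partial y_s=\epsilon_s$. Given lengths $\ell_s$ and values $\phi_p$, we define $n+1$ layers of lengths by the discrete conformal transformation of \cite{RW,Luo}. For $s=pq$,
\begin{equation}
y^a_s=\ell_s\,u_a(\phi_p)\,u_a(\phi_q),\qquad
S_\triangle=\sum_a\eta_aS_R(y^a).
\label{lock}
\end{equation}
The variables $(\ell,\phi)$ are merely coordinates on a constraint surface in the space of the $y^a_s$. Indeed, with $\gamma_s=y^a_s/y^0_s$, any triangle $pqr$ gives
\begin{equation}
\frac{u_a(\phi_p)}{u_0(\phi_p)}=\sqrt{\frac{\gamma_{pq}\gamma_{pr}}{\gamma_{qr}}},
\label{ratio}
\end{equation}
which determines $\phi_p$ and then $\ell_s$. For $n=1$ the constraint reads $\gamma_{12}\gamma_{34}=\gamma_{13}\gamma_{24}=\gamma_{14}\gamma_{23}$ in each tetrahedron, on the open region where (\ref{ratio}) is less than one. It resembles the locking of two spins in the Riemannian EPRL model \cite{EPRL}, with a ratio that is now dynamical.

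Fix a small $\delta>0$. We call $(\ell,\phi)$ \emph{admissible} if every layer consists of nondegenerate Euclidean tetrahedra with $\delta<\theta_{sv}<\pi-\delta$ and $|\epsilon_s|<\pi-\delta$. Write $\hat w(k)=\int w(z)e^{-ikz}dz$. We choose two Schwartz functions with smooth, compactly supported Fourier transforms. The first, $W$, is real and even, with $\hat W$ supported in $(-\pi,\pi)$ and equal to one on $[-\pi+\delta,\pi-\delta]$. The second, $P_+$, has $\hat P_+$ supported in $(0,\pi)$ and equal to one on $[\delta,\pi-\delta]$. With $P_-=\overline{P_+}$, the oriented $6j$ symbols are the finite sums
\begin{equation}
\{6j\}^\pm(j)=\frac16\sum_{s=1}^6\sum_{k\in\mathbb Z}P_\pm(k)\,\{6j\}(j-k\mathbf e_s).
\label{orient}
\end{equation}
Here $\mathbf e_s$ shifts the spin of the segment $s$, and both kinds of symbol are set to zero when the triangle inequalities fail. Restricting the orientation of a vertex is an idea of \cite{OT,Engle,CLRRR,BMD}. We show at the end that ordinary symbols can also be used.

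Let $\mathcal A^\pm$ be (\ref{PRamp}) with $\{6j\}^\pm$ at the vertices. The model is
\begin{equation}
\mathcal Z[\mathcal O]=\sum_{j^0,\dots,j^n}\mathbf w(j)\,
\mathcal O\Big(\frac{j+\frac12}{\lambda}\Big)\prod_{a=0}^n\mathcal A^{\eta_a}(j^a),
\label{model}
\end{equation}
\begin{equation}
\mathbf w(j)=\int d\ell\,d\phi\;\rho(\ell,\phi)\prod_{a,s}W\big(\lambda y^a_s-j^a_s-\tfrac12\big).
\label{weight}
\end{equation}
The sum runs over all nonnegative integer spins. The integral runs over the interior $\ell_s$ and $\phi_p$, whose boundary values are held fixed. The parameter $\lambda$ is the scale of the spins, and $\mathcal O$ is a smooth observable of compact support, extended to include $\mathcal O=1$. The cutoff $\rho\geq0$ is smooth, independent of $\lambda$, and compactly supported in the admissible set. Since $|\{6j\}|\le1$, the sum converges absolutely. The weight $\mathbf w$ is real and only imposes the constraint (\ref{lock}) to within $O(1)$ in the spins. Such weak imposition follows the effective spinfoams of \cite{ADH}, with $W$ in place of a Gaussian.

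Two asymptotic formulas are needed to evaluate (\ref{model}). We call $b_\lambda(y)$ a \emph{symbol} if it has an expansion $\lambda^\mu(b_0+b_1/\lambda+\cdots)$ that holds locally uniformly in $y$ together with all derivatives. We write $\simeq$ for equality up to terms that are locally uniformly $O(\lambda^{-N})$ for every $N$. The first formula states that, for $j_s+\frac12=\lambda y_s$ and a nondegenerate tetrahedron $y$ of volume $V$ and exterior angles $\Theta_s=\pi-\theta_s$,
\begin{equation}
\{6j\}\simeq\sum_\pm e^{\pm i\lambda\sum_sy_s\Theta_s}\,b^\pm_\lambda(y),
\label{sixj}
\end{equation}
where $b_\lambda^\pm$ are symbols with leading terms $e^{\pm i\pi/4}(48\pi\lambda^3V)^{-1/2}$. Roberts proved the leading order of (\ref{sixj}) along each ray of integer multiples of fixed spins \cite{Roberts}. The uniform version follows from the coherent-state method of \cite{DGH,KS}, and we include the argument for completeness.

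Label the triangles by $\alpha=1,\dots,4$. Draw each one in the $xz$-plane with side vectors $j_{\alpha\beta}\mathbf n_{\alpha\beta}$, running counterclockwise in the order given by an orientation of the surface of the tetrahedron. Choose real unit spinors $z_{\alpha\beta}$ along the unit vectors $\mathbf n_{\alpha\beta}$, and let $[\,,]$ be the antisymmetric spinor product. The group average of $\bigotimes_\beta z_{\alpha\beta}^{\otimes2j_{\alpha\beta}}$ is $c_\alpha$ times the unit intertwiner. That intertwiner is a positive multiple of a product of three powers of $[\,,]$, so $c_\alpha$ is real and its sign has locally the form $(-1)^{\text{linear in }j}$. Up to another such sign,
\begin{align*}
\{6j\}\prod_\alpha c_\alpha&=\int_{SO(3)^3}\prod_{\alpha<\beta}
[g_\alpha z_{\alpha\beta},g_\beta z_{\beta\alpha}]^{2j_{\alpha\beta}},\\
c_\alpha^2&=\int_{SO(3)}\prod_\beta\langle z_{\alpha\beta}|g|z_{\alpha\beta}\rangle^{2j_{\alpha\beta}},
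\end{align*}
with $g_4=1$. Both integrands have modulus at most one. The second attains it only at $g=1$, where the modulus has a nondegenerate maximum. The first attains it when $g_\alpha\mathbf n_{\alpha\beta}=-g_\beta\mathbf n_{\beta\alpha}$. This has exactly two solutions, the tetrahedron and its point reflection. All these points are stationary because the triangles close.

At the two solutions, $g_\beta^{-1}g_\alpha$ is a rotation by $\pm\Theta_{\alpha\beta}$ about $\mathbf n_{\alpha\beta}$ followed by a rotation of the $xz$-plane. The first integrand therefore equals $e^{\pm iS_v}$, where $S_v(j)=\sum j_s\Theta_s(j)$. Under infinitesimal rotations $\xi_\alpha$, the logarithm of its modulus changes by
\[
-\tfrac14\sum_{\alpha<\beta}j_{\alpha\beta}\,|(\xi_\alpha-\xi_\beta)\times g_\alpha\mathbf n_{\alpha\beta}|^2 .
\]
If this vanishes, each $\xi_\alpha-\xi_\beta$ is parallel to the common side. The three differences at a corner add to zero and lie along independent sides, so all $\xi_\alpha=\xi_4=0$. The Hessians are thus nondegenerate.

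The stationary phase theorem (Theorem 7.7.5 of \cite{Hor}) is uniform in parameters. It gives $\{6j\}\simeq\varsigma(j)\sum_\pm e^{\pm iS_v(j)}\tilde b_\lambda^\pm$, with symbols $\tilde b_\lambda^\pm$ of order $-3/2$ and a sign $\varsigma(j)=(-1)^{\text{linear in }j}$. If $e^{4iS_v(j)}\neq1$, the four numbers $\pm e^{\pm iS_v(j)}$ are distinct. Comparison with Roberts' formula along the ray of $j$ then forces $\varsigma(j)=1$ and fixes the leading terms. Such $j$ have dense directions in every class modulo 2. Otherwise $4[S_v(j+2\mathbf e_s)-S_v(j)]$, which tends to $8\Theta_s$, would lie in $2\pi\mathbb Z$ on an open cone, whereas $\Theta_s$ is nowhere locally constant. A Taylor expansion from $j$ to $j+\frac12$ completes the proof of (\ref{sixj}).

The second formula describes the action of a filter. Let $F$ be a function on $(\mathbb Z+\frac12)^d$, polynomially bounded in its argument and in $\lambda$. Suppose that $F(x)\simeq e^{i\lambda I(x/\lambda)}b_\lambda(x/\lambda)$ for $x/\lambda$ near $y$, with $I$ real and smooth. If $\hat w$ is smooth and compactly supported, then
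\begin{align}
\sum_xw(\lambda y-x)F(x)\simeq{}&\sum_{m\in\mathbb Z^d}(-1)^{\sum m}
e^{i\lambda(I(y)+2\pi m\cdot y)}\nonumber\\
&\times\big[\hat w(\nabla I+2\pi m)\,b_\lambda(y)+\cdots\big].
\label{filter}
\end{align}
The dots denote a series in $1/\lambda$ in which every term contains a derivative of $\hat w$ at $\nabla I+2\pi m$.

To prove this, put $z=\lambda y-x$. The terms with $|z|>\lambda^{1/4}$ are negligible because $w$ decays rapidly. For the others, Taylor's theorem gives
\[
F(x)=e^{i\lambda I(y)-iz\cdot\nabla I}\Big[b_\lambda(y)+\sum_{k=1}^{N-1}\lambda^{\mu-k}Q_k(y,z)\Big]
\]
with a remainder $O(\lambda^{\mu-N}(1+|z|)^{2N})$. The $Q_k$ are polynomials in $z$ that vanish at $z=0$. We restore the negligible terms and apply Poisson summation. Each power of $z$ becomes a derivative of $\hat w$, and (\ref{filter}) follows. By linearity it also applies to finite sums of such $F$.

We now evaluate the state sum. Apply (\ref{filter}) to (\ref{orient}), one spin at a time. The two phases in (\ref{sixj}) have gradients $\pm\Theta_s$, so at admissible angles $\{6j\}^\pm$ retains exactly the term with the corresponding sign, to all orders. Next, with $x_s=j_s+\frac12$,
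\[
e^{\pm ix_s\Theta_{sv}}=\pm i\,(-1)^{j_s}e^{\mp ix_s\theta_{sv}} .
\]
An interior segment lies in as many interior triangles as tetrahedra, and a boundary segment in one fewer. The signs in (\ref{PRamp}) therefore cancel the factors $(-1)^{j_s}$, except for one on each boundary segment. Hence a choice of signs $\sigma_v$ in (\ref{sixj}) contributes to (\ref{PRamp}) a symbol times
\begin{equation}
\exp\Big[i\sum_sx_s\Big(k_s\pi-\sum_{v\supset s}\sigma_v\theta_{sv}\Big)\Big].
\label{sector}
\end{equation}
As $e^{2\pi ix_s}=-1$, the amplitude $\mathcal A^\pm$ is $e^{\pm i\lambda S_R(x/\lambda)}$ times a symbol.

Finally, exchange the sum in (\ref{model}) with the integral in (\ref{weight}), and apply (\ref{filter}) with $w=\prod W$ and $I=\sum_a\eta_aS_R(y^a)$. The components of $\nabla I$ are $\eta_a\epsilon_s(y^a)$, and they lie in the open interval on which $\hat W=1$. Only $m=0$ contributes, and all the corrections vanish. We arrive at the first result. \emph{For every triangulation and every cutoff $\rho$ as above,}
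\begin{equation}
\mathcal Z[\mathcal O]\simeq\int d\ell\,d\phi\;\rho\,\mu_\lambda\,
\mathcal O\big(y(\ell,\phi)\big)\,e^{i\lambda S_\triangle(\ell,\phi)} .
\label{main}
\end{equation}
Here $\mu_\lambda$ is a symbol independent of $\mathcal O$. Its leading term is a nonzero constant times a power of $\lambda$ times $\prod_a\prod_{s\,\rm int}y^a_s\prod_vV_v(y^a)^{-1/2}$. No weak-field assumption has been made. The deficit angles may be finite, and $\phi$ may vary from point to point.

To identify $S_\triangle$, let $\mathcal M$ be closed, with smooth $g$ and $\phi$. Consider geodesic triangulations of mesh $h\to0$ that are uniformly fat, in the sense that all tetrahedra have volume at least $ch^3$. Let $\ell_s$ be the geodesic lengths and $\phi_p=\phi(p)$. The theorem of Cheeger, M\"uller and Schrader \cite{CMS} states that for such triangulations $S_R(\ell)=S_{EH}[g]+O(h^{1/2})$. For small $h$ the same points and combinatorics give a uniformly fat triangulation for the metric $u_a^4g$. Its geodesic lengths $\tilde y^a_s$ therefore satisfy
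\[
S_R(\tilde y^a)=S_{EH}[u_a^4g]+O(h^{1/2}).
\]

It remains to compare $\tilde y^a$ with $y^a$. The midpoint rule for the integral of $u_a^2$ along a $g$-geodesic gives $\tilde y^a_s\le y^a_s(1+O(h^2))$. Exchanging the two metrics gives the reverse bound, so $\tilde y^a_s-y^a_s=O(h^3)$. In normal coordinates at an endpoint of $s$, the lengths around $s$ differ by a relative $O(h^2)$ from Euclidean distances, for which $\epsilon_s=0$. By fatness, $\epsilon_s=O(h^2)$ along the whole straight path from $y^a$ to $\tilde y^a$. In particular the data are admissible for a fixed small $\delta$. There are $O(h^{-3})$ segments and $dS_R=\sum\epsilon_s\,dy_s$, so $S_R(y^a)-S_R(\tilde y^a)=O(h^2)$. Together with (\ref{split}) this gives the second result. \emph{For all smooth $g$ and $\phi$,}
\begin{equation}
S_\triangle=\frac12\int_{\mathcal M}\sqrt g\,\big(R-G_{AB}\nabla\phi^A\!\cdot\nabla\phi^B\big)+O(h^{1/2}).
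\label{cont}
\end{equation}

The kinetic term can also be seen on a fixed triangulation. Let $|s^*|$ be the signed area of the circumcentric dual of $s$, and put $w_s=|s^*|/\ell_s$ and $\kappa_p=\frac12\sum_{s\ni p}\ell_s\epsilon_s$. Glickenstein's formulas for the first and second conformal variations \cite{Glick}, in the perpendicular bisector case, read
\begin{align*}
S_R\big(\ell_se^{(\tau_p+\tau_q)/2}\big)={}&S_R(\ell)+\sum_p\kappa_p(e^{\tau_p}-1)\\
&+\sum_s\Big(w_s-\frac{\ell_s\epsilon_s}8\Big)(\tau_p-\tau_q)^2+O(\tau^3).
\end{align*}
They are stated for closed manifolds. Applied to the double of $\triangle$, they hold whenever $\tau$ vanishes on the boundary.

Write $\phi_p=\phi_0+\chi_p$ in coordinates on $\mathcal N$, with $\chi=0$ on the boundary. Put $\bar u_a=u_a(\phi_0)$ and $e^{\tau^a_p}=u_a(\phi_p)^2/\bar u_a^2$. Since $S_R$ is homogeneous of degree one, we multiply the expansion for $\tau^a$ by $\eta_a\bar u_a^2$ and sum over $a$. The terms in $\kappa_p$ cancel by the first condition in (\ref{emb}), and the second condition gives
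\begin{equation}
S_\triangle=S_R(\ell)-\frac12\sum_s\Big(w_s-\frac{\ell_s\epsilon_s}8\Big)|\chi_p-\chi_q|_G^2+O(\chi^3).
\label{quad}
\end{equation}
This holds for curved $\ell$ as well, so the scalar acts as a source for the deficit angles. On a flat geometry the quadratic term is the random-lattice action of \cite{CFL}, with Laplacian
\[
(L\chi)_p=\sum_{s=pq}w_s(\chi_p-\chi_q).
\]

We turn to the correlation functions. Take a finite set of points in the closed unit ball, with the boundary points on the unit sphere. Assume that no four are coplanar and that the Delaunay subdivision $\triangle$ is simplicial. Assume also that every point of the ball is at distance less than $h$ from the set, and that every point of the sphere is strictly closer to some boundary point than to all interior ones. The Voronoi cell $C_p$ of each interior point then lies inside the ball and within distance $h$ of $p$. Its faces are the duals $s^*$ and have positive area, so $L$ is positive definite with Dirichlet conditions. We fix the Euclidean lengths and $\phi=\phi_0$ on the boundary, and take $\delta$ small enough for this background to be admissible. The cutoff $\rho$ is chosen positive at the background and supported in a sufficiently small neighborhood of it.

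Moving the interior points to nearby positions $X$ gives flat lengths $\ell(X)$. By (\ref{quad}), the configurations $(\ell(X),\phi_0)$ are stationary, and $S_\triangle$ is constant on them. The Hessian there is block diagonal, with blocks $H=\partial\epsilon/\partial\ell$ and $-G\otimes L_X$.

The kernel of $H$ consists exactly of the variations of $X$, by the following standard argument (compare \cite{IS}). In each tetrahedron a variation $\delta\ell$ comes from a displacement of the four points, unique up to an infinitesimal rigid motion. Across a triangle two such displacements differ by a rigid motion. Around an interior segment these motions add up to a rotation by $\delta\epsilon_s$. If $H\delta\ell=0$, simple connectivity lets us adjust the displacements so that they all agree. The boundary is a strictly convex simplicial surface with fixed lengths, and such a surface is infinitesimally rigid by Dehn's theorem \cite{Dehn}. We may therefore take the boundary at rest. Conversely, a displacement that fixes the boundary and all lengths is zero, so $X\mapsto\ell(X)$ is an immersion.

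We can thus use coordinates $(X,\nu,\chi)$, where $\ell=\ell(X)+\nu$ and $\nu$ lies in a fixed complement of $\ker H$. For each $X$, the only stationary point in $(\nu,\chi)$ near the origin is the origin itself, and it is nondegenerate. By (\ref{ratio}), both $\chi_p$ and $X$ are restrictions of smooth functions of the spins, so they can be inserted in (\ref{model}). Put $\langle\mathcal O\rangle=\mathcal Z[\mathcal O]/\mathcal Z[1]$. We apply stationary phase to (\ref{main}) at fixed $X$. For an insertion of $r$ factors $\chi$, the expansion starts at relative order $\lambda^{-\lceil r/2\rceil}$, and for even $r$ its first term involves only the inverse Hessian. Hence
\begin{align}
&\lambda^{r/2}\big\langle\chi^{A_1}_{p_1}\cdots\chi^{A_r}_{p_r}\big\rangle\nonumber\\
&\quad=\int d\varpi(X)\sum_{\rm pairings}\prod_{(k,l)}
\big[-iG^{A_kA_l}(L_X^{-1})_{p_kp_l}\big]+O(\lambda^{-1/2}),
\label{lattice}
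\end{align}
where $G^{AB}$ is evaluated at $\phi_0$ and the sum is empty for odd $r$. The measure $d\varpi$ is proportional to $\rho\,|\mu_0|\,|\det{\rm Hess}|^{-1/2}$ times the Jacobian of the coordinates, with the Hessian taken in $(\nu,\chi)$. Its signature is constant, so no cancellation occurs in the integral over $X$. Thus $\mathcal Z[1]\neq0$ for large $\lambda$, and $\varpi$ is a probability measure. Smooth functions of $X$ may be included on both sides of (\ref{lattice}).

For a smooth function $\zeta$ on the closed ball, define the smeared field
\[
\Phi^A(\zeta)=\sqrt\lambda\sum_{p\ \rm int}\zeta_p\,\chi^A_p,\qquad
\zeta_p=\int_{C_p(X)}\zeta .
\]
Its continuum limit follows from a finite volume estimate of the type in \cite{EGH}. Let $\psi$ solve $-\nabla^2\psi=\zeta$ with $\psi=0$ on the sphere, and put $\psi_p=\psi(p)$. By the divergence theorem, $\zeta_p$ is minus the flux of $\nabla\psi$ out of $C_p$. The flux through $s^*$ equals $w_s(\psi_q-\psi_p)$ up to an error $O(h|s^*|)$, which is antisymmetric in $p,q$. Let $\|e\|^2=e\cdot Le$. For any $e$ vanishing on the boundary,
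\begin{align*}
\Big|\sum_pe_p\big(\zeta_p-(L\psi)_p\big)\Big|
&\le Ch\sum_s|s^*|\,|e_p-e_q|\\
&\le Ch\Big(\sum_s|s^*|\ell_s\Big)^{1/2}\|e\| ,
\end{align*}
where $s$ runs over the segments with an interior endpoint. The cone over $s^*$ from that endpoint has volume $|s^*|\ell_s/6$. These cones lie in the ball and do not overlap, so the last sum is bounded. It follows that $\|L^{-1}\zeta-\psi\|=O(h)$ and that $\|\psi\|$ is bounded.

For a second function $\zeta'$, the same estimates show that $\|L^{-1}\zeta'\|$ is bounded. The Cauchy-Schwarz inequality then gives
\[
\zeta'\cdot L^{-1}\zeta=\sum_p\zeta'_p\psi_p+O(h)=\int\zeta'\psi+O(h).
\]
In the last step we used that the cells $C_p$ cover the ball except for a layer of thickness at most $h$. The constants depend only on $\zeta$ and $\zeta'$, and in particular not on $X$. Inserting this in (\ref{lattice}) gives the third result. \emph{With $D$ the Dirichlet Green operator of $-\nabla^2$ on the ball,}
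\begin{align}
&\lim_{\lambda\to\infty}\big\langle\Phi^{A_1}(\zeta_1)\cdots\Phi^{A_r}(\zeta_r)\big\rangle\nonumber\\
&\qquad=\sum_{\rm pairings}\prod_{(k,l)}\Big[-iG^{A_kA_l}\int\zeta_kD\zeta_l\Big]+O(h).
\label{wick}
\end{align}
These are the correlation functions of $\dim\mathcal N$ free massless fields with weight $e^{iS}$. The limit does not depend on $W$, $P_\pm$, $\rho$ or the shapes of the tetrahedra. The cutoff allows the spins to range over intervals of size $\lambda$, whereas the fluctuations in (\ref{wick}) correspond to changes of order $\sqrt\lambda$. They are therefore fixed by the dynamics.

The boundary states need no matter labels either. Replace each link of the graph dual to the boundary by $n+1$ parallel links with spins $j^a_s$, and place at each node the tensor product of the $n+1$ trivalent intertwiners. The result is an ordinary $SU(2)$ spin network, and the boundary factors of (\ref{weight}) define a superposition of such networks. The scalar is thus encoded in the kinematical Hilbert space of pure quantum geometry, as proposed in \cite{XM}.

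The boundary state can even take over the role of (\ref{orient}), much as it selects an orientation in computations of the graviton propagator \cite{Rovelli}. Use ordinary $6j$ symbols in all layers, so that the bulk amplitude is real, and replace $W$ by $P_{\eta_a}$ on the boundary segments. In the setting of (\ref{lattice}), assume that every interior triangle has an interior side. Assume also that no subset of the dihedral angles around an interior segment adds up to $\pi$, which is true for generic positions. Finally, take $\delta$ smaller than all boundary angles $\epsilon_s$, which are positive by convexity.

By (\ref{sector}) and (\ref{filter}), the state sum is now a finite sum of integrals with phases $\sum_{a,s}y^a_s\tilde\epsilon^a_s$, where
\[
\tilde\epsilon^a_s\equiv k_s\pi-\sum_{v\supset s}\sigma^a_v\theta_{sv}(y^a)\pmod{2\pi}.
\]
At the background, stationarity in an interior $\ell_s$ requires $\sum_a\bar u_a^2\tilde\epsilon^a_s=0$. For $\bar u$ outside finitely many hypersurfaces, this forces every $\tilde\epsilon^a_s$ to vanish. For $n=1$ only finitely many values of $\phi_0$ are excluded. In general the hypersurfaces are avoided by a small Lorentz transformation of $u$, which preserves (\ref{emb}).

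The condition $\tilde\epsilon^a_s=0$ says that the angles around $s$ with $\sigma^a_v=-1$ add up to $0$, $\pi$ or $2\pi$. By our assumptions, $\sigma^a$ is then constant around each interior segment, and hence on all of $\triangle$. On the boundary $\tilde\epsilon_s^a\equiv\sigma^a\epsilon_s$, so the filter $P_{\eta_a}$ removes $\sigma^a=-\eta_a$ and acts as the identity on $\sigma^a=\eta_a$. All remaining terms have no stationary point on a small enough support of $\rho$, and are $O(\lambda^{-N})$ for every $N$. Therefore (\ref{main}), (\ref{lattice}) and (\ref{wick}) also hold near such a background when the vertex amplitude is simply the product $\prod_a\{6j^a\}$.

In summary, conformally locked Ponzano-Regge layers give a state sum over spins whose large-spin limit is 3D gravity coupled to scalar matter. The proofs concern Riemannian signature and sums cut off to nondegenerate geometries, with $\lambda\to\infty$ taken before $h\to0$. They do not produce a scalar potential, and they do not establish the convergence of nonlinear discrete solutions. Within this setting, the kinetic term and the propagator of the scalar both follow from the recoupling of angular momenta, which realizes the emergence of matter proposed in \cite{XM}.

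\end{document}
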